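\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\def\GeV{\,{\rm GeV}}
\def\TeV{\,{\rm TeV}}
\def\Rs{R_b^{\rm susy}}
\def\mc{m_{\chi^\pm_1}}
\def\ms{m_{\tilde t_1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\begin{center}
{\Large\bf Supersymmetry and $R_b$ after the LHC top-squark searches:
an analytic upper bound\\}
\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Upper limits on the chargino--top-squark contribution $\Rs$ to
$R_b=\Gamma(Z\to\bar bb)/\Gamma(Z\to{\rm hadrons})$ have so far been inferred
from parameter scans. We prove at one loop that, for $\mc,\ms\ge M_Z$ and
$1\le\tan\beta\lesssim60$,
\[
\Rs\le K\,\frac{\ln(\ms^2/\mc^2)}{\ms^2-\mc^2}\,,
\]
with an explicit coefficient $K$. It is below $38.7\GeV^2$ for any top-squark
mixing allowed by vacuum stability. The wino and higgsino masses, the phases and
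the heavier top-squark mass are arbitrary, and the mixings and the $Z$ momentum
are treated exactly. The coefficient cannot be lowered by more than 13\% at any
$\tan\beta$, or by more than 4\% for $\tan\beta\ge5$. For mass limits
representative of the LEP and LHC searches we obtain $\Rs<1.6\times10^{-4}$.
\end{abstract}

The excess of $Z\to\bar bb$ decays that attracted so much attention in 1995 did
not survive in the final LEP and SLC data. The measured value,
$R_b=0.21629\pm0.00066$ \cite{LEPEW}, agrees with the Standard Model prediction
$R_b^{\rm SM}=0.2158$ \cite{Freitas}. Interest in this observable is now
returning, because a Tera-$Z$ factory is projected to test it at the level of
$(1-5)\times10^{-5}$, theoretical errors included \cite{GMSV}. To interpret such
a measurement one must know how large an effect each extension of the Standard
Model can produce.

In the Minimal Supersymmetric Standard Model (MSSM), the classic way to raise
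$R_b$ is a loop of charginos and top squarks \cite{BF,WKK}. Ellis, Lopez and
Nanopoulos sampled its six parameters, with masses below $250\GeV$ and
$\tan\beta\le5$, and found $\Rs<0.0017$ after experimental cuts \cite{ELN}. A
later sample gave the same number \cite{ELN2}. Chankowski and Pokorski obtained
about $0.002$ by taking $M_2\approx-\mu$ and a second top squark heavier than the
first sample allowed \cite{CP}. The most recent dedicated scan that we know of,
by Su and Yang \cite{SY}, includes early LHC data and reaches $2\times10^{-4}$
for the sum of all MSSM vertex corrections. Analytic expansions are available for
a decoupled wino and small top-squark mixing \cite{FRW,GSV}. Neither method
establishes a general upper bound: a scan says nothing about the points it
misses, and the expansions omit the wino--higgsino mixing that gives the largest
effects.

Here we replace the scan by an inequality, Eq.~(\ref{main}) below, in which the
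spectrum enters through the two lightest masses. We also show that its
coefficient is close to the best possible. To our knowledge no bound of this kind
has been given before. The loop diagrams are standard, and so is the use of the
Ward identity to organize them \cite{BBCLN}. What is new is a set of estimates
that control both mixing matrices, and all orders in the $Z$ momentum, at once.

We work under the following conditions.
\begin{enumerate}
\item As in Ref.~\cite{ELN}, $\Rs$ is the one-loop chargino--top-squark
correction to the $Z\bar bb$ vertex. We use tree-level mass matrices without
flavor mixing. We neglect $m_b$ in the kinematics but keep the bottom Yukawa
coupling $y_b$.
\item The lighter chargino and the lighter top squark satisfy $\mc,\ms\ge M_Z$.
Either may be the heavier of the two.
\item We require $\tan\beta\ge1$ and $y_b\le1$. The latter corresponds to
$\tan\beta\lesssim60$.
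\item The inputs are $M_Z=91.19\GeV$, $M_W=80.37\GeV$, $g^2=0.4262$ and
$s_W^2=1-c_W^2=0.2315$. The proof holds for $2M_W\le m_t\le175\GeV$, a range that
contains both the running and the pole mass. Numbers are quoted for the running
mass, $m_t=163\GeV$.
\end{enumerate}
Otherwise $M_2$, $\mu$ and the top-squark mixing parameter $X_t$ are arbitrary
complex numbers. We denote the squared chargino masses by $a_1\le a_2$ and the
squared top-squark masses by $s_1\le s_2$, and define
\begin{equation}
L=\int_0^\infty\frac{dt}{(t+a_1)(t+s_1)}=\frac{\ln(s_1/a_1)}{s_1-a_1}\,,
\qquad
\eta=\max\left\{1,\frac{|X_t|^2}{8s_2}\right\}.
\label{Leta}
\end{equation}

Our first task is to write the vertex in a form free of mixing angles. In the
bases $\chi=(\tilde W^-,\tilde H^-)$ and $\tilde t=(\tilde t_L,\tilde t_R)$,
\begin{gather}
{\cal L}\supset-\bar\chi_RM\chi_L+\lambda_{ip}\,\tilde t_p^*\,\bar\chi_iP_Lb
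+y_b\,\tilde t_L^*\,\bar\chi_2P_Rb+{\rm h.c.},\nonumber\\
M=\begin{pmatrix}M_2&d\\u&\mu\end{pmatrix},\qquad
\lambda=-g\,e_1\otimes e_1+y_t\,e_2\otimes e_2\,,
\end{gather}
where $u=\sqrt2M_W\sin\beta$, $d=\sqrt2M_W\cos\beta$, $y_t=gm_t/u$, and $e_{1,2}$
are the basis vectors. The top-squark mass-squared matrix $S$ has
$|S_{12}|=m_t|X_t|$. With $q_H=\frac12-s_W^2$, the $Z$ charges of the charginos
(of either chirality) and of the top squarks are
\[
Q=-{\rm diag}(c_W^2,\,q_H),\qquad
\tilde Q={\rm diag}(\tfrac12-\tfrac23s_W^2,\,-\tfrac23s_W^2).
\]
Those of the $b$ quark are $g_L=-\frac12+\frac13s_W^2$ and $g_R=\frac13s_W^2$,
and gauge invariance gives
\begin{equation}
(Q\otimes1+1\otimes\tilde Q)\,\lambda=g_L\,\lambda\,.
\label{charge}
\end{equation}
In terms of $\Phi=-16\pi^2\delta g_L$ and $\Phi'=-16\pi^2\delta g_R$,
\begin{equation}
\Rs=\kappa\Big(\Phi-\frac{g_R}{|g_L|}\Phi'\Big),\qquad
\kappa=\frac{R_b^{\rm SM}(1-R_b^{\rm SM})\,|g_L|}{8\pi^2(g_L^2+g_R^2)}
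=4.906\times10^{-3}.
\end{equation}

In the mass basis, where $Q$ is rotated into $Q^R$ and $Q^L$, the two vertex
diagrams and the $b$ self-energy \cite{BF,CP,CY} add up to
\begin{align}
-\Phi={}&\sum_{ijp}\lambda^*_{ip}\lambda_{jp}\int dx\,dy
\left[Q^R_{ij}\Big(\frac{xyM_Z^2}{D}-\ln D-1\Big)
+Q^L_{ij}\frac{\sqrt{a_ia_j}}{D}\right]\nonumber\\
&-\sum_{ipr}\lambda^*_{ip}\lambda_{ir}\,\tilde Q_{pr}\int dx\,dy\,\ln\tilde D
+g_L\sum_{ip}|\lambda_{ip}|^2\int_0^1dz\,z\ln[zs_p+(1-z)a_i]\,.
\label{feynman}
\end{align}
The double integrals run over $x,y\ge0$ and $z=1-x-y\ge0$, with
$D=xa_i+ya_j+zs_p-xyM_Z^2$ and $\tilde D=xs_p+ys_r+za_i-xyM_Z^2$.

Expand $\Phi=\sum_{k\ge0}\Phi_k$ in the explicit powers $M_Z^{2k}$. Since
$xy\le(x+y)/4$, condition 2 ensures that $xyM_Z^2$ is at most a quarter of
$D_0=D+xyM_Z^2$, and similarly for $\tilde D$. The series therefore converges
absolutely. We convert each term to an integral over the Euclidean squared
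momentum $t$, using
\[
\int_0^\infty\frac{t^l\,dt}{(t+a_i)^{k+1}(t+a_j)^{k+1}(t+s_p)}
=\frac{l!\,(2k+1-l)!}{(k!)^2}\int dx\,dy\,\frac{(xy)^k}{D_0^{2k+2-l}}
\]
with $l=k+1$ and $l=k+2$. For $k=0$ and $l=2$ the right-hand side is to be read
as $-2\int dx\,dy\ln D_0$ plus a mass-independent cutoff term. The sums over
eigenstates then assemble into the matrices
\[
G=(t+MM^\dagger)^{-1},\qquad B=GM,\qquad H=(t+S)^{-1},
\]
which we evaluate in the original basis from now on. For $k\ge1$ this gives
\begin{align}
\Phi_k=-M_Z^{2k}\int_0^\infty dt\;\lambda^\dagger\bigg\{&
\Big[\frac{t^{k+2}}{k+2}\,G^{k+1}QG^{k+1}
+\frac{t^{k+1}}{k+1}\,G^kBQB^\dagger G^k\Big]\otimes H\nonumber\\
&+\frac{t^{k+2}}{(k+1)(k+2)}\,G\otimes H^{k+1}\tilde QH^{k+1}\bigg\}\lambda\,.
\label{Phik}
\end{align}

For $k=0$ we use the Ward identity. At zero momentum and with unit charges, each
of the two vertex terms in (\ref{feynman}) reduces to
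$-\sum|\lambda_{ip}|^2\int_0^1dz\,z\ln[zs_p+(1-z)a_i]$, the first after an
integration by parts in $z$. By (\ref{charge}), the self-energy thus subtracts
from each vertex matrix half the anticommutator of its unit-charge version with
$Q$ or $\tilde Q$. Mass-independent terms cancel, and only the traceless parts of
$Q$ and $\tilde Q$ survive. These are $-\sigma_3/4$ and $\sigma_3/4$, so
\begin{gather}
\Phi_0=\frac14\int_0^\infty dt\;\lambda^\dagger\Big\{
\big[\tfrac12t^2N(G)+tN(B)\big]\otimes H-\tfrac12t^2\,G\otimes N(H)\Big\}\lambda\,,
\label{Phi0N}\\
N(Y)\equiv Y\sigma_3Y^\dagger-\tfrac12\{YY^\dagger,\sigma_3\}
=\begin{pmatrix}-2|Y_{12}|^2&Y_{11}Y_{21}^*-Y_{12}Y_{22}^*\\
Y_{11}^*Y_{21}-Y_{12}^*Y_{22}&2|Y_{21}|^2\end{pmatrix}.\nonumber
\end{gather}
Inserting $\lambda$, we find
\begin{align}
\Phi_0=\frac14\int_0^\infty dt\,\Big[&y_t^2F_2H_{22}-g^2F_1H_{11}
-2gy_t\,{\rm Re}(H_{12}C)\nonumber\\
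&+t^2|H_{12}|^2(g^2G_{11}-y_t^2G_{22})\Big],
\label{Phi0}
\end{align}
where
\begin{gather*}
F_1=t^2|G_{12}|^2+2t|B_{12}|^2,\qquad F_2=t^2|G_{12}|^2+2t|B_{21}|^2,\\
C=\tfrac12t^2G_{12}\,(G_{11}-G_{22}-H_{11}+H_{22})
+t\,(B_{11}B_{21}^*-B_{12}B_{22}^*).
\end{gather*}

As a check of signs and normalization, decouple the wino and take $|\mu|^2$ small
compared with the diagonal entries $s_L,s_R$ of $S$. To lowest order in the
mixing,
\[
\Phi_0=-\frac{y_t^2m_t^2|X_t|^2}{4}\int_0^\infty\!\frac{t\,dt}{(t+s_L)^2(t+s_R)^2}\,,
\quad
\Phi_1=\frac{y_t^2M_Z^2}{s_R}\left[q_H\Big(\frac13\ln\frac{s_R}{|\mu|^2}
-\frac49\Big)+\frac{s_W^2}{27}\right].
\]
Both agree with the same limit of the Wilson coefficients in Appendix C of
Ref.~\cite{GSV}.

We now bound (\ref{Phik}) and (\ref{Phi0}). Introduce
\begin{gather*}
\gamma_i=\frac{t}{t+a_i}\,,\qquad\tau_p=\frac{t}{t+s_p}\,,\qquad
\sigma=\tau_1-\tau_2\in[0,1],\qquad
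\av{f}=\int_0^\infty\frac{f(t)\,dt}{t\,(t+s_1)}\,,\\
n=\frac1{\sin^2\beta}\in[1,2],\qquad\nu=u^2-d^2=(2-n)u^2\ge0 .
\end{gather*}
Then $\av{\gamma_1}=L$. For a bounded rational function $f$ with $f(0)=0$,
integration by parts gives
\begin{equation}
\av{t\,df/dt}=\av{\tau_1f},\qquad\mbox{and in particular}\qquad
\av{\tau_1\gamma_i}=\av{\gamma_i(1-\gamma_i)}.
\label{ibp}
\end{equation}
The argument has six steps, of which the first three deal with zero momentum.

\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item {\em Chargino mixing.} Let $\delta=M_2\mu-ud$ and
$\Delta=(t+a_1)(t+a_2)=t^2+t(a_1+a_2)+|\delta|^2$. Then
\begin{gather*}
G=\frac1\Delta\begin{pmatrix}t+|\mu|^2+u^2&-uM_2-d\mu^*\\
-uM_2^*-d\mu&t+|M_2|^2+d^2\end{pmatrix},\\
B=\frac1\Delta\begin{pmatrix}tM_2+\mu^*\delta&td-u\delta\\
tu-d\delta&t\mu+M_2^*\delta\end{pmatrix}.
\end{gather*}
The phases cancel in the combination
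\[
t\,|uM_2+d\mu^*|^2+|tu-d\delta|^2=d^2\Delta+\nu\,t\,(t+|M_2|^2+d^2).
\]
Since $tG_{22}\le\gamma_1$, it follows that
\begin{equation}
F_2+t^2|G_{12}|^2=\frac{2t}{\Delta}\big[u^2-\nu(1-tG_{22})\big]
\le\frac{2u^2}{t}\,\gamma_1\gamma_2\big[1-(2-n)(1-\gamma_1)\big].
\label{F2}
\end{equation}

\item {\em Interference of the two mixings.} The same matrices give
\[
B_{11}B_{21}^*-B_{12}B_{22}^*=\frac{uM_2-d\mu^*}{\Delta}
+\frac{t\,(uM_2+d\mu^*)(|\mu|^2-|M_2|^2-\nu)}{\Delta^2}\,.
\]
With $h=t/(2\Delta)$ and $\xi=|\mu|^2-|M_2|^2-3\nu$ we therefore have
\begin{equation}
\frac{\Delta}{t}\,C=\big[uM_2(1+h\xi)-d\mu^*(1-h\xi)\big]
+\frac t2\,(H_{11}-H_{22})(uM_2+d\mu^*).
\label{Cexact}
\end{equation}
Put $T=|M_2|^2+|\mu|^2=a_1+a_2-u^2-d^2$. From
$\Delta\ge t(\sqrt{a_1}+\sqrt{a_2})^2$ we get $hT\le\frac12$. Also
$\nu=(MM^\dagger)_{22}-(M^\dagger M)_{22}\le a_2-a_1$ and $\nu\le2M_W^2\le2a_1$,
so that
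\[
(\sqrt{a_1}+\sqrt{a_2})^2\ge3a_1+a_2\ge4a_1+\nu\ge3\nu ,
\]
whence $6h\nu\le1$. Consequently
\begin{align*}
|M_2|^2(1+h\xi)^2+|\mu|^2(1-h\xi)^2&=T+h^2\xi^2T-2h\xi(\xi+3\nu)\\
&\le T-\tfrac32h(\xi+2\nu)^2+6h\nu^2\\
&\le T+\nu\le a_1+a_2 .
\end{align*}
By the Cauchy--Schwarz inequality and $u^2+d^2=nu^2$, the square bracket in
(\ref{Cexact}) has modulus at most $u\sqrt{n(a_1+a_2)}$. The same is true of
$uM_2+d\mu^*$, and $t|H_{11}-H_{22}|\le\sigma$. Hence
\begin{equation}
|C|\le\Big(1+\frac\sigma2\Big)\,u\,\sqrt{\frac{n\gamma_1\gamma_2E}{t}}\,,
\qquad E\equiv\frac{t(a_1+a_2)}{\Delta}=\gamma_1+\gamma_2-2\gamma_1\gamma_2 .
\label{C}
\end{equation}

\item {\em Top-squark mixing.} Write
$|H_{12}|=m_t\zeta/[\sqrt t\,(t+s_1)]$, where
\[
\zeta^2=\frac{|X_t|^2\,t}{(t+s_2)^2}\le\frac{|X_t|^2}{4s_2}\le2\eta .
\]
In (\ref{Phi0}) we drop the non-positive $F_1$ term and use $H_{22}\le1/(t+s_1)$,
$tG_{11}\le\gamma_1$, $tG_{22}\ge\gamma_2$ and
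$y_t^2/g^2=nm_t^2/(2M_W^2)\ge2n$. With (\ref{F2}) and (\ref{C}) this yields
$\Phi_0+P\le\frac14g^2m_t^2\av{\Psi}$, where
\begin{align*}
P={}&\frac{y_t^2}{4}\int_0^\infty\frac{t^2|G_{12}|^2}{t+s_1}\,dt\ge0,\\
\Psi={}&2\gamma_1\gamma_2\big[1-(2-n)(1-\gamma_1)\big]
+2\zeta\Big(1+\frac\sigma2\Big)\sqrt{n\gamma_1\gamma_2E}
+\tau_1\zeta^2(\gamma_1-2n\gamma_2).
\end{align*}
Because $(1+\sigma/2)^2\le1+2\sigma$, the arithmetic--geometric mean inequality
bounds the middle term of $\Psi$ by
$2\gamma_1E+\frac n2\gamma_2\zeta^2(1+2\sigma)$. Now apply (\ref{ibp}) to
$f=\gamma_2\zeta^2$, for which $t\,df/dt=(2-\gamma_2-2\tau_2)f$. The result is
\[
\av{\gamma_2\zeta^2(1+2\sigma-3\tau_1)}=-\av{\gamma_2\zeta^2(1-\gamma_2)}\le0 ,
\]
so $1+2\sigma$ may be replaced by $3\tau_1$. Since
$\gamma_1-\frac n2\gamma_2\ge0$, the terms containing $\zeta$ then sum to at most
\[
\av{\tau_1\zeta^2\big(\gamma_1-\tfrac n2\gamma_2\big)}
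\le\eta\av{\tau_1(2\gamma_1-n\gamma_2)}
\le\av{2\gamma_1(1-\gamma_1)-n\gamma_2(1-\gamma_2)}+2(\eta-1)L .
\]
What remains is a polynomial in $\gamma_1$ and $\gamma_2$, and it obeys the
identity
\begin{multline*}
2\gamma_1\gamma_2\big[1-(2-n)(1-\gamma_1)\big]+2\gamma_1E
+2\gamma_1(1-\gamma_1)-n\gamma_2(1-\gamma_2)\\
=2\gamma_1-n\gamma_1\gamma_2(\gamma_1-\gamma_2)
-n\,t\frac{d}{dt}\big[\gamma_2(1-\gamma_1)\big].
\end{multline*}
Indeed, both sides equal
$2\gamma_1+2n\gamma_1\gamma_2(1-\gamma_1)-n\gamma_2(1-\gamma_2)$. The second term
on the right is non-positive, and by (\ref{ibp}) so is the integral of the third.
Thus $\av\Psi\le2\eta L$, that is,
\begin{equation}
\Phi_0+P\le\tfrac12\,\eta\,g^2m_t^2\,L .
\label{zero}
\end{equation}

\item {\em The $Z$ momentum.} Abbreviate $\gamma=\gamma_1$, and note that
\[
w\equiv\frac{M_Z^2\gamma^2}{t}=\frac{M_Z^2}{a_1}\,\gamma(1-\gamma)
\le\gamma(1-\gamma)\le\frac14 .
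\]
Since $-Q$ is positive, each of the first two terms of (\ref{Phik}) has the form
$\lambda^\dagger(W\otimes H)\lambda$ with $W\ge0$. Each is therefore at most
$(g^2W_{11}+y_t^2W_{22})/(t+s_1)$.

In the first term put $Y=(tG)^{k+1}$. We have $-(YQY)_{11}\le c_W^2\gamma^{2k+2}$
and $Y_{22}^2+2|Y_{12}|^2={\rm tr}\,Y^2-Y_{11}^2\le\gamma^{2k+2}$. Hence
\[
-(YQY)_{22}=q_HY_{22}^2+c_W^2|Y_{12}|^2\le q_H\gamma^{2k+2}+s_W^2|Y_{12}|^2 .
\]
For a $2\times2$ matrix $Y_{12}=tG_{12}\sum_{j=0}^k\gamma_1^j\gamma_2^{k-j}$, so
$|Y_{12}|\le(k+1)\gamma^kt|G_{12}|$. As $\sum_{k\ge1}(k+1)w^k\le\frac79$, the
$|Y_{12}|^2$ pieces contribute at most $\frac{28}9s_W^2P\le P$ in total. Summing
the other pieces with $1/(k+2)\le\frac13$, we find that the first term
contributes at most
\begin{equation}
P+\frac{M_Z^2}{3}\,\Lambda_0\av{\frac{\gamma^4}{1-\gamma+\gamma^2}},
\qquad\Lambda_0=g^2c_W^2+y_t^2q_H .
\label{one}
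\end{equation}

In the second term use $-BQB^\dagger\le c_W^2MM^\dagger G^2$. For $k\ge1$ the
integral $\int_0^\infty dt\,t^{k+1}a\,(t+a)^{-2k-2}(t+s_1)^{-1}$ decreases with
$a$, as the rescaling $t\to at$ shows. We may thus replace $MM^\dagger$ by $a_1$,
and the sum over $k$ is at most
\begin{equation}
\frac{M_Z^2}{2}\,\Lambda_1\av{\frac{\gamma^3(1-\gamma)}{1-\gamma+\gamma^2}},
\qquad\Lambda_1=(g^2+y_t^2)c_W^2 .
\label{two}
\end{equation}

In the third term use $-\tilde Q\le\frac23s_W^2$ and
$M_Z^2t/(t+s_1)^2\le\frac14$. Since
$\sum_{k\ge1}4^{1-k}/[(k+1)(k+2)]\le\frac16+\frac1{36}$ and
$\av{\gamma\tau_1^3}\le\av{\gamma\tau_1}=\av{\gamma(1-\gamma)}$, its sum is at
most
\begin{equation}
\tfrac7{36}M_Z^2\cdot\tfrac23s_W^2\,(g^2+y_t^2)\av{\gamma(1-\gamma)}.
\label{three}
\end{equation}

\item {\em The right-handed coupling.} Equations (\ref{Phik}) and (\ref{Phi0N})
give $\Phi'$ after the replacements $M\to M^\dagger$ and
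$\lambda\to y_b\,e_2\otimes e_1$. The signs of the diagonal entries of $N$ show
that $\Phi'_0\ge0$, and the first two terms of (\ref{Phik}) are again
non-negative. These pieces can only lower $R_b$. For the third term we use
$\tilde Q\le\frac12-\frac23s_W^2$ and argue as for (\ref{three}), obtaining
\begin{equation}
-\Phi'\le\tfrac7{36}M_Z^2\,\big(\tfrac12-\tfrac23s_W^2\big)\,y_b^2
\av{\gamma(1-\gamma)}.
\label{four}
\end{equation}

\item {\em The sum.} Add (\ref{zero})--(\ref{four}), the last with weight
$g_R/|g_L|$. The quantity $P$ cancels. Changing variable with
$dt/t=d\gamma/[\gamma(1-\gamma)]$, we get
\begin{equation}
\frac{\Rs}{\kappa}\le\Big(\frac12\eta g^2m_t^2+\frac13M_Z^2\Lambda_0\Big)L
-\frac{M_Z^2}{3}\int_0^1\frac{\varphi(\gamma)\,d\gamma}{t(\gamma)+s_1}\,,
\label{sum}
\end{equation}
where
\begin{gather*}
\varphi=\frac{\Lambda_0(1+\gamma^2)-\frac32\Lambda_1\gamma^2}{1-\gamma+\gamma^2}
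-\Lambda_2 ,\\
\Lambda_2=\frac7{12}\Big[\frac23s_W^2(g^2+y_t^2)
+\frac{g_R}{|g_L|}\Big(\frac12-\frac23s_W^2\Big)y_b^2\Big].
\end{gather*}
Conditions 3 and 4 give $y_t^2\le2.03$ and $y_b^2\le1$, so
\begin{align*}
\int_0^1\varphi\,d\gamma&=\Big(1+\frac{\pi}{3\sqrt3}\Big)\Lambda_0
-\frac32\Big(1-\frac{\pi}{3\sqrt3}\Big)\Lambda_1-\Lambda_2\\
&\ge0.687\,g^2-0.116\,y_t^2-0.037\,y_b^2>0 .
\end{align*}
The product $(1-\gamma+\gamma^2)\varphi$ is a quadratic that is positive at
$\gamma=0$ and negative at $\gamma=1$. Hence $\varphi$ changes sign exactly once
in between, at some $\gamma_*$. The weight $1/(t+s_1)$ decreases with $\gamma$,
so the integral in (\ref{sum}) is at least
$[t(\gamma_*)+s_1]^{-1}\int_0^1\varphi\,d\gamma>0$, and may be dropped.
\end{enumerate}

This proves our central result. Under conditions 1--4,
\begin{equation}
\boxed{\;\Rs\le K\,\frac{\ln(\ms^2/\mc^2)}{\ms^2-\mc^2}\,,\qquad
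K=\kappa\Big[\frac\eta2\,g^2m_t^2
+\frac{M_Z^2}{3}\big(g^2c_W^2+y_t^2q_H\big)\Big].\;}
\label{main}
\end{equation}
Numerically, $K\simeq(27.77\,\eta+4.45+3.20/\sin^2\beta)\GeV^2$.

The factor $\eta$ exceeds unity only for very large mixing. The tree-level
condition of Ref.~\cite{BGSS} for the absence of a deeper color-breaking minimum
is $|X_t|^2<(4-1/\sin^2\beta)(m_{Q_3}^2+m_{U_3}^2)$, where $m_{Q_3}$ and
$m_{U_3}$ are the soft masses. Since $m_{Q_3}^2+m_{U_3}^2<s_1+s_2$, it implies
$|X_t|^2<6s_2$, and hence $\eta=1$ with room to spare. In that case
$35.4\GeV^2<K<38.7\GeV^2$.

Some dependence on $X_t$ is unavoidable. If $|\mu|\to\infty$, then $\Phi'\to0$
and (\ref{Phi0}) tends to $\frac14g^2\int dt\,t^2|H_{12}|^2/(t+|M_2|^2)$. At a
top-squark mixing angle of $\pi/4$ this grows like $\ln s_2$, while the terms
with $k\ge1$ stay bounded. Thus $\Rs$ has no maximum at fixed $\mc$ and $\ms$ if
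the mixing angle and $m_{\tilde t_2}$ are both left free. We set $\eta=1$ in what
follows.

How much could $K$ be lowered? Let $K_*$ be the smallest coefficient for which
(\ref{main}) holds at given $\tan\beta$ and $y_b$. Fix the chargino parameters,
set $X_t=0$, and let $s_L$ and $s_R$ become large. At large $t$ we have
$F_1\simeq2d^2/t$ and $F_2\simeq2u^2/t$, and the square brackets in (\ref{Phik}),
summed with their factors $M_Z^{2k}$, behave as $M_Z^2Q/(3t)$. All corrections to
these are $O(t^{-2})$, and the last term of (\ref{Phik}) produces no logarithm.
The same expansion applies to $\Phi'$. Up to terms of order $1/s_L$ and $1/s_R$,
\begin{gather*}
\frac{\Rs}{\kappa}=\Big(\frac12g^2m_t^2+\frac13M_Z^2y_t^2q_H\Big)
\frac{\ln(s_R/a_1)}{s_R}
+\Big(\frac13M_Z^2g^2c_W^2-\varepsilon\Big)\frac{\ln(s_L/a_1)}{s_L}\,,\\
\varepsilon=g^2M_W^2\cos^2\beta
+\frac{g_R}{|g_L|}\,y_b^2\Big(M_W^2\cos^2\beta+\frac13q_HM_Z^2\Big).
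\end{gather*}
The two choices $s_L\gg s_R$ and $s_L=s_R$ show that
\begin{equation}
0\le K-K_*\le\kappa\,\min\big\{\tfrac13M_Z^2g^2c_W^2,\ \varepsilon\big\}.
\end{equation}
The gap is at most $4.46\GeV^2$, which is less than 13\% of $K$. For
$\tan\beta\ge5$ it is at most $1.41\GeV^2$, or 4\%. At $\tan\beta=10$, where
$y_b\simeq0.17$, it is below 0.5\%. The first choice also shows that the
coefficient $\frac12g^2m_t^2$ in the zero-momentum bound (\ref{zero}) is optimal
for every $\tan\beta$.

\begin{table}[t]
\centering
\begin{tabular}{c|cccc}
 &$\ms\ge0.5\TeV$&$1.1\TeV$&$2\TeV$&$4\TeV$\\ \hline
$\mc\ge100\GeV$&5.20&1.55&0.59&0.18\\
$\mc\ge200\GeV$&3.38&1.13&0.46&0.15\\
$\mc\ge500\GeV$&1.55&0.64&0.29&0.11
\end{tabular}
\caption{The upper bound (\ref{main}) on $10^4\Rs$ for $K=38.7\GeV^2$, rounded
upward.}
\label{tab}
\end{table}

We turn to the direct searches. By (\ref{Leta}), $L$ decreases with both masses,
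so lower limits may be inserted in (\ref{main}), as in Table~\ref{tab}. For heavy
sneutrinos, LEP requires $\mc>103.5\GeV$ in general and $\mc>91.9\GeV$ when the
chargino and neutralino are nearly degenerate \cite{LEPSUSY}. Depending on the
decay model, CMS excludes top squarks up to $1325\GeV$ for a massless neutralino,
and neutralinos up to $700\GeV$ at $\ms=1150\GeV$ \cite{CMS}. For compressed
spectra ATLAS reaches $\ms\approx550\GeV$ \cite{ATLAS}. These limits refer to
simplified models, and we use them only to motivate two regions:
\[
\mbox{(A)}\quad\mc\ge91.9\GeV\ \mbox{ and }\ \ms\ge1.1\TeV;\qquad\qquad
\mbox{(B)}\quad\mc\,\ms\ge(500\GeV)^2 .
\]
In (A), $L\le4.132\times10^{-6}\GeV^{-2}$. In (B), the Cauchy--Schwarz inequality
gives $L\le1/(\mc\ms)\le4\times10^{-6}\GeV^{-2}$. Every point of either region
that meets conditions 1--4 therefore has
\begin{equation}
\Rs<1.6\times10^{-4}.
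\label{absolute}
\end{equation}

This is ten times below the limit of Refs.~\cite{ELN,ELN2}. The numerical gain
comes from the stronger mass limits, which (\ref{main}) converts into a bound
with no input from Higgs, flavor or dark-matter data. It is also below the
largest value found in Ref.~\cite{SY}, although that scan admitted lighter top
squarks and included other loops, so the two numbers do not refer to the same
quantity.

These mass limits alone cannot give much less than (\ref{absolute}). Consider the
configuration singled out by Chankowski and Pokorski \cite{CP}, with real
$M_2=-\mu$, and take $\tan\beta=1$, $X_t=0$ and $s_L\to\infty$. Then
$MM^\dagger=a_1$ is a multiple of the identity, $\Phi'=0$, and every $\Phi_k$ is
non-negative. In particular $\Phi_0=\frac12g^2m_t^2\av{\gamma^2}$ and
$\Phi_1\ge\frac13M_Z^2y_t^2q_H\av{\gamma^3}$. The change of variable of step (vi)
gives $\av{\gamma^2}\ge L-1/s_1$ and $\av{\gamma^3}\ge L-3/(2s_1)$, so
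\begin{equation}
\Rs\ge27.7\GeV^2\,\Big(L-\frac1{s_1}\Big)+6.39\GeV^2\,\Big(L-\frac3{2s_1}\Big).
\label{example}
\end{equation}
At $\mc=104\GeV$ and $\ms=1.1\TeV$ this exceeds $1.0\times10^{-4}$. The supremum
of $\Rs$ over (A) and (B) thus lies between $1.0\times10^{-4}$ and
$1.6\times10^{-4}$. We do not claim that this example passes every other
experimental test.

The two inequalities also bracket the reach of a future $Z$ factory. A
contribution of $2\times10^{-5}$ requires $\ms<3.9\TeV$ by (\ref{main}), and
(\ref{example}) shows that it is still attained at $\ms=3\TeV$ for $\mc=104\GeV$.
The reach found in Ref.~\cite{SY} for $M_2=2\TeV$ was $530\GeV$, which
illustrates how much the answer depends on the wino mass.

Our result has two limitations. First, it concerns the one-loop expression.
Higher orders are not controlled, and one indication of their size is that
$m_t=173\GeV$ would turn (\ref{absolute}) into $1.8\times10^{-4}$. Second, it
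covers the chargino--top-squark loop only. The charged-Higgs loop lowers $R_b$
\cite{BF,ELN}, but neutralino and neutral-Higgs loops can matter at large
$\tan\beta$ \cite{SY}. These must be added separately, as must gluino loops,
oblique corrections and corrections to the light-quark vertices.

Within this scope, the largest possible chargino--top-squark contribution no
longer has to be estimated by sampling. In regions (A) and (B) it is less than a
quarter of the present experimental error on $R_b$. Any new mass limit can be
translated into a new bound through (\ref{main}), and an excess at a Tera-$Z$
factory above that bound would need a different explanation.

\begin{thebibliography}{99}
\bibitem{LEPEW} S. Schael {\em et al.} (LEP and SLD Collaborations),
Phys. Rept. {\bf 427} (2006) 257.
\bibitem{Freitas} A. Freitas, JHEP {\bf 04} (2014) 070.
\bibitem{GMSV} A. Greljo, V. Maura, B. A. Stefanek and A. Valenti,
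{\tt arXiv:2612.04481}.
\bibitem{BF} M. Boulware and D. Finnell, Phys. Rev. D {\bf 44} (1991) 2054;
A. Djouadi {\em et al.}, Nucl. Phys. B {\bf 349} (1991) 48.
\bibitem{WKK} J. D. Wells, C. Kolda and G. L. Kane,
Phys. Lett. B {\bf 338} (1994) 219.
\bibitem{ELN} J. Ellis, J. L. Lopez and D. V. Nanopoulos, {\tt hep-ph/9512288}.
\bibitem{ELN2} J. Ellis, J. L. Lopez and D. V. Nanopoulos, {\tt hep-ph/9612376}.
\bibitem{CP} P. H. Chankowski and S. Pokorski, {\tt hep-ph/9603310}.
\bibitem{SY} W. Su and J. M. Yang, {\tt arXiv:1601.07758}.
\bibitem{FRW} J. Fan, M. Reece and L.-T. Wang, JHEP {\bf 08} (2015) 152,
{\tt arXiv:1412.3107}.
\bibitem{GSV} A. Greljo, B. A. Stefanek and A. Valenti, {\tt arXiv:2507.03073}.
\bibitem{BBCLN} P. Bamert, C. P. Burgess, J. M. Cline, D. London and E. Nardi,
{\tt hep-ph/9602438}.
\bibitem{CY} J. Cao and J. M. Yang, JHEP {\bf 12} (2008) 006,
{\tt arXiv:0810.0751}.
\bibitem{BGSS} E. Bagnaschi, G. F. Giudice, P. Slavich and A. Strumia,
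{\tt arXiv:1407.4081}.
\bibitem{LEPSUSY} LEP2 SUSY Working Group (ALEPH, DELPHI, L3 and OPAL), notes
LEPSUSYWG/01-03.1 and LEPSUSYWG/02-04.1.
\bibitem{CMS} CMS Collaboration, {\tt arXiv:2107.10892}.
\bibitem{ATLAS} ATLAS Collaboration, Phys. Rev. D {\bf 103} (2021) 112006,
{\tt arXiv:2102.10874}.
\end{thebibliography}
\end{document}
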